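\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\rr}{\mathbf r}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\Horb}{H^*_{\mathrm{orb}}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\DD}{\mathfrak D}

\begin{document}

\title[Hilbert schemes and symmetric products]
{Hilbert schemes and symmetric products:\\ when the rings agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective surface and $n\ge2$. We determine exactly when the cohomology ring of the Hilbert scheme $\Xn$ is isomorphic to the orbifold cohomology ring of $X^n/S_n$, for every coefficient field of characteristic zero and every value of the deformation parameter $t$ of Qin and Wang. This happens if and only if $X$ is abelian or bielliptic, or $X$ is Enriques and $-t$ is a sum of $8$ squares, or $X$ is K3 and $-t$ is a sum of $16$ squares. The main step is a Torelli theorem valid for all surfaces: over $\C$, the abstract algebra $H^*(\Xn)$ determines $H^*(X)$ with its integral and canonical class, and the orbifold cohomology algebra determines $H^*(X)$.
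\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a smooth projective surface $X$, the Hilbert scheme $\Xn$ is a crepant resolution of $X^n/S_n$. Its cohomology and the Chen--Ruan cohomology \cite{CR} of $X^n/S_n$ are two rings on the same piece of a Fock space \cite{Na,Gro,QW}. When $K_X$ is numerically trivial, they are isomorphic after a change of signs \cite{LS,FG,Uri}. Qin and Wang \cite{QW} derived this from a vertex algebraic description of the orbifold ring. They placed the signs in a family of products $\circ_t$, and obtained the isomorphism over $\Q$ for $t=-1$ and over $\C$ for all $t\ne0$. They also proved that the orbifold ring depends only on $H^*(X)$, in parallel with the universality theorem for Hilbert schemes in \cite{LQW2}.

For general $K_X$, later work has followed Ruan's proposal to correct the cup product by Gromov--Witten invariants. The corrected ring was identified with the orbifold ring by Cheong \cite{Che} for toric surfaces, by Li and Qin \cite{LQ} for simply connected surfaces, and by Nesterov \cite{Ne2} for all projective surfaces. The dependence of the uncorrected product on $K_X$ was recently made explicit by Li and Shi \cite{LiS}.

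These results do not say whether the correction can be avoided. The introduction of \cite{Ne1} states that the uncorrected rings differ when $c_1(X)\ne0$. For the standard identification of Fock spaces this is visible in Lehn's formula \cite{Lehn}, but we know of no earlier argument that excludes all isomorphisms. An isomorphism need not respect the Fock space structure. For K3 and abelian surfaces it need not even preserve the line spanned by the exceptional divisor.

In this paper we find the exact range of the isomorphism theorem of \cite{QW}, and prove the converses of both universality theorems for surfaces. Fix one integer $n\ge2$ and any two surfaces $X,Y$. We show that, with complex coefficients,
\begin{enumerate}
\item[(a)] $H^*(\Xn)\cong\Horb(Y^n/S_n)$ if and only if $K_X$ is numerically trivial and $H^*(X)\cong H^*(Y)$;
\item[(b)] $H^*(\Xn)\cong H^*(Y^{[n]})$ if and only if some graded isomorphism $H^*(X)\to H^*(Y)$ preserves the integral and the canonical class;
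\item[(c)] $\Horb(X^n/S_n)\cong\Horb(Y^n/S_n)$ if and only if $H^*(X)\cong H^*(Y)$.
\end{enumerate}
The isomorphisms on the left are not assumed to be graded. We then treat every field of characteristic zero and every $t$, with the answer given in the abstract. In particular, the change of signs is unnecessary over $\Q$ exactly for abelian and bielliptic surfaces, and it is never needed over $\Q_\ell$.

Here is the idea. We recover the hyperplane $H^2(X^n/S_n)\subset H^2(\Xn)$ from the nilpotent classes of degree two. The equation $\alpha^{n+1}=0$ is familiar from hyperk\"ahler geometry \cite{Bea,Bog}, and we show that a nonzero canonical class obstructs its solutions away from that hyperplane. For irregular surfaces we also use the equation $\alpha^n=0$, and a Lie algebra of the kind studied by Looijenga and Lunts \cite{LL}. When $b_2=1$ these tools are unavailable. We then study the Galois group of the top intersection form, by the method used by Schur and Coleman for truncated exponentials \cite{Col}.

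Sect.~\ref{sec:rings} recalls the two rings and computes the powers of a class of degree two. The Torelli theorem, which contains (a)--(c), is proved for regular surfaces in Sect.~\ref{sec:reg} and for irregular ones in Sect.~\ref{sec:irr}. Sect.~\ref{sec:field} deals with the coefficient field, and Sect.~\ref{sec:open} lists some questions that remain.

\textbf{Convention.} Surfaces are smooth, connected and projective over $\C$, with Betti numbers $b_i$ and Euler number $\chi$. The coefficient field $\kk$ has characteristic zero, and $n\ge2$. Tensor products obey the Koszul sign rule. For the classification of surfaces we refer to \cite{BHPV}.

\section{The two cohomology rings}\label{sec:rings}

\subsection{The triple of a surface}

Put $A=H^*(X;\kk)$ and $V=A^2$. For $t\in\kk^\times$, the product $\circ_t$ of \cite[Definition~5.1]{QW} multiplies the Chen--Ruan product of classes attached to permutations $g,g'$ by $t^{(\mathrm{age}\,g+\mathrm{age}\,g'-\mathrm{age}\,gg')/2}$. We treat two cases at once:
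\begin{enumerate}
\item[(H)] $R=H^*(\Xn;\kk)$, \ $t=-1$, \ $\kappa=-K_X\in V$;
\item[(O)] $R=(\Horb(X^n/S_n;\kk),\circ_t)$, \ $\kappa=0$.
\end{enumerate}
Put $\tr a=t^{-1}\int_Xa$, and extend this trace to the tensor powers of $A$. We call $(A,\tr{\ },\kappa)$ the \emph{triple} of $R$. By duality, it is determined by the quadratic space $V$, the vector $\kappa$ and the product $\Lambda^2A^1\to V$.

Let $o\in A^4$ satisfy $\tr o=1$, and let $\mu:A\otimes A\to A$ be the product. Let $\Delta_\ell:A\to A^{\otimes\ell}$ be $t^{\ell-1}$ times the push-forward along the diagonal. Write $\Delta=\Delta_2$, and let $\Delta^{ij}$ be the part of $\Delta(1)$ in $A^i\otimes A^j$. Then
\begin{equation}\label{eq:frob}
\zeta\,\Delta(1)=\Delta(\mu\zeta),\qquad \mu(\Delta^{ij})=(-1)^ib_i\,o\quad(i+j=4),
\end{equation}
and the part of $\Delta(a)$ in $A\otimes A^4$ is $a\otimes o$. We put $\eta=\mu\Delta(1)=\chi o$.

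\subsection{The Fock space}

Let $\mathcal F$ be the free graded-commutative algebra on symbols $q_r(a)$, where $r\ge1$. The symbol $q_r(a)$ is linear in $a\in A$, and has weight $r$ and degree $|a|+2r-2$. For $\rr=(r_1,\dots,r_\ell)$ put $q_\rr(a_1\otimes\dots\otimes a_\ell)=q_{r_1}(a_1)\cdots q_{r_\ell}(a_\ell)$. An element of weight $n$ is written uniquely as
\[
\omega=\sum_\ell\frac1{\ell!}\sum_{|\rr|=n}q_\rr(\omega_\rr),
\]
with \emph{components} $\omega_\rr\in A^{\otimes\ell}$ that are equivariant under permutations of the $\ell$ places. Grouping the terms by the partition underlying $\rr$ gives a decomposition into \emph{sectors}.

Let $\DD$ be the even second-order differential operator on $\mathcal F$ with $\DD1=0$ and
\[
\DD q_r(a)=\frac r2\sum_{i+j=r}q_{(i,j)}(\Delta a)+\binom r2q_r(\kappa a),
\qquad \{q_r(a),q_s(b)\}=rs\,q_{r+s}(ab),
\]
where $\{u,u'\}=\DD(uu')-(\DD u)u'-u\,\DD u'$. We identify $q_r$ with the creation operator $\mathfrak a_{-r}$ or $\mathfrak p_{-r}$ of \cite{QW}. The following facts are known.

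\begin{theorem}\label{th:known}
\begin{enumerate}
\item[(i)] As a graded space, $R$ is the weight $n$ part of $\mathcal F$. Its unit is $q_1(1)^n/n!$.
\item[(ii)] The sector of $(1^n)$ is the subring $R_0=(A^{\otimes n})^{S_n}$. For $w\in R_0$ we have $(w\omega)_\rr=w|_\rr\,\omega_\rr$, where $w|_\rr$ is the restriction of $w$ to the diagonal $X^\ell\subset X^n$ of type $\rr$.
\item[(iii)] The operator $\DD$ acts on $R$ as multiplication by a class $\delta$, which spans the degree two part of the sector of $(2,1^{n-2})$. In case {\rm(H)}, $2\delta$ is the exceptional divisor.
\item[(iv)] An isomorphism of triples $\varphi$ induces a ring isomorphism, given by $q_r(a)\mapsto q_r(\varphi a)$.
\end{enumerate}
\end{theorem}

Parts (i)--(iii) are due to \cite{Na,Gro,Lehn} in case (H); see \cite[Theorems~2.1 and~2.3]{QW}. For case (O) see \cite[Theorems~3.1 and~5.7, Remark~5.8]{QW}. Part (iv) is universality \cite{LQW1,LQW2}, in the axiomatic form of \cite[Sects.~2.6, 5.2 and~5.3]{QW}.

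The ring $R$ satisfies Poincar\'e duality for the trace $\tr\omega=\tr{\omega_{(1^n)}}/n!$. For $a\in A$ let $[a]=\sum_ia^{(i)}\in R_0$, where superscripts indicate tensor factors. A class of degree two has the form
\[
\alpha=(N,\theta,x):=[N]+\sum_{i<j}\theta^{(ij)}+x\delta,
\]
with $N\in V$ and $\theta\in(A^1\otimes A^1)^{S_2}$. We call $\alpha$ \emph{twisted} if $x\ne0$. The untwisted classes form the hyperplane $R_0^2$. Throughout we write
\[
P=\tfrac12\mu(\theta),\qquad y=\tfrac12\tr{N^2}.
\]
For $w=(N,\theta,0)$ we have
\begin{equation}\label{eq:res}
w|_\rr=\sum_i\bigl(r_iN+r_i(r_i-1)P\bigr)^{(i)}+\sum_{i<j}r_ir_j\,\theta^{(ij)}.
\end{equation}

\subsection{An exponential formula}

The next statement is a form of the cut-and-join equation of \cite{GJ}.

\begin{proposition}\label{prop:exp}
For $w\in R_0^2$ we have
\begin{equation}\label{eq:exp}
(e^{w+x\delta})_\rr=e^{w|_\rr}\sum_\pi\prod_{B\in\pi}\Delta_{|B|}(C_{\rr_B})^{(B)},
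\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,\ell\}$ and $\rr_B=(r_i)_{i\in B}$. Here $C_1=1$, and for $|\rr|\ge2$,
\[
C_\rr=x^{|\rr|+\ell-2}\bigl(\mathsf a_\rr+\mathsf b_\rr x\kappa+\mathsf c_\rr x^2\kappa^2+\mathsf d_\rr x^2\eta\bigr)
\]
with universal positive rational coefficients. If $p$ is an odd prime, those attached to powers $x^i$ with $i<p$ are $p$-integral. Moreover
\[
C_{11}=\frac{x^2}2+\frac{x^3}6\kappa+\frac{x^4}{24}(\kappa^2+\eta),\qquad \mathsf a_{111}=1.
\]
\end{proposition}

\begin{proof}
In the completion of $\mathcal F$ write $e^{x\DD}e^{q_1(1)}=e^S$. Then
\[
\partial_xS=\DD S+\tfrac12\{S,S\},\qquad S|_{x=0}=q_1(1).
\]
By \eqref{eq:frob}, the nonnegative combinations of the elements $q_\rr(\Delta_\ell(\kappa^i\eta^j))$ are stable under $\DD$ and the bracket, with universal coefficients. Solving recursively gives $S=\sum\frac1{\ell!}q_\rr(\Delta_\ell C_\rr)$, and also the integrality statement. The powers of $x$ are fixed by degree.

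Every listed term occurs. Indeed, we can join $|\rr|$ copies of $q_1(1)$, introduce $\kappa$ by applying $\DD$, introduce $\eta$ by cutting and rejoining, and finally cut into the parts $r_i$. The first steps of the recursion give $C_2=x/2+x^2\kappa/4+x^3(\kappa^2+\eta)/12$, the stated $C_{11}$, and $\mathsf a_3=\frac12$, $\mathsf a_{21}=\frac23$, $\mathsf a_{111}=1$. Now expand $e^S$ and use Theorem~\ref{th:known}(ii).
\end{proof}

Let $F(N,x)=\tr{e^\alpha}=\tr{\alpha^{2n}}/(2n)!$ for $\alpha=(N,0,x)$. By \eqref{eq:exp},
\begin{equation}\label{eq:gen}
F=\text{the coefficient of $z^n$ in }\exp\sum_{j\ge1}\frac{z^j}{j!}\tr{e^{jN}C_{(1^j)}}.
\end{equation}
Thus $F$ is a polynomial in $y$, $k=\tr{\kappa N}$ and $x$, and
\begin{equation}\label{eq:F}
F=\frac{y^n}{n!}+\frac{y^{n-2}}{(n-2)!}\Bigl(x^2y+\frac{x^3k}6\Bigr)+O(x^4).
\end{equation}
If $\kappa=0$, then $\tr{e^\alpha}$ is even in $x$, for every $\theta$.

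\subsection{Gradings and the boundary class}

Let $R'$ be a second ring of type (H) or (O), for the same $n$ and a surface $X'$. Primes refer to its data. Fix an ample class $h\in V$. By Theorem~\ref{th:known}(ii), $[h]$ has the hard Lefschetz property on each sector, and hence on $R$.

\begin{lemma}\label{lem:graded}
If $R'\cong R$ as algebras, then $R'\cong R$ as graded algebras, and $X,X'$ have the same Betti numbers.
\end{lemma}

\begin{proof}
By duality, the central nilpotent elements of $R$ are the sums $z=z_2+z_4+\cdots$ with $z_i\in R^i$. On a nonempty Zariski open set of these, $z_2$ has the hard Lefschetz property. The degree filtration is then the weight filtration of the nilpotent operator $z$. Given an isomorphism, we can choose $z$ with this property on both sides. So the isomorphism preserves the degree filtrations, and we pass to the associated graded algebras. Finally, $\dim R^1=b_1$ and $\dim R^2=b_2+\binom{b_1}2+1$.
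\end{proof}

From now on $\psi:R'\to R$ denotes a graded isomorphism. It preserves the traces up to a scalar.

\begin{lemma}\label{lem:delta}
Suppose that $\psi(R_0'^2)=R_0^2$.
\begin{enumerate}
\item[(i)] We have $\psi\delta'=s\delta$ for some $s\ne0$, and $\kappa=0$ if and only if $\kappa'=0$.
\item[(ii)] If $\psi[v]=[\varphi v]$ for a linear map $\varphi:V'\to V$, then $\varphi/s$ is an isometry taking $\kappa'$ to $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the sector $R_0$ reaches degree $4n$, so $\delta w^{2n-1}=0$ for all $w\in R_0^2$. Suppose $\beta\in R_0^2$ has the same property. Differentiating at $w=[h]$ gives $\beta[h]^{2n-2}R_0^2=0$, so $\beta=0$ by hard Lefschetz and duality in $R_0$. Hence $R_0^2$ determines the line $\kk\delta$. By \eqref{eq:F} and the sentence after it, $\kappa=0$ if and only if $\delta^3w^{2n-3}=0$ for all $w\in R_0^2$. This proves (i).

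For (ii), compare the coefficients of $1$, $x^2$ and $x^3$ in \eqref{eq:F} for the two rings. They give $y\circ\varphi=s^2y'$ and $k\circ\varphi=sk'$.
\end{proof}

\section{The Torelli theorem I}\label{sec:reg}

\subsection{The statement}

In this section and the next, $\kk=\C$ and $t=-1$. The choice of $t$ is harmless by \cite[Proposition~5.4]{QW}.

\begin{theorem}[Torelli]\label{th:torelli}
The algebras $R$ and $R'$ are isomorphic if and only if their triples are isomorphic.
\end{theorem}

This gives (a)--(c) of the introduction, because a graded isomorphism of complex cohomology rings can be rescaled to preserve the integral. The ``if'' part is Theorem~\ref{th:known}(iv). For the converse we fix $\psi$ by Lemma~\ref{lem:graded}. By symmetry we assume that \emph{either $\kappa\ne0$ or $\kappa=\kappa'=0$}. We will repeatedly use that $[N]^{n+1}=0$ when $N^2=0$.

For the rest of this section $b_1=0$. The triples with $\kappa=0$ are determined by $b_2$, so we assume $\kappa\ne0$.

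\subsection{Regular surfaces with $b_2\ge2$}

\begin{lemma}\label{lem:reg}
If $\alpha=(N,0,x)$ is twisted and $\alpha^{n+1}=0$, then $N\in\C\kappa$.
\end{lemma}

\begin{proof}
The polynomial $F$ vanishes to order $n$ at $\alpha$. If $N$ and $\kappa$ were independent, then $y,k,x$ would be part of a local coordinate system at $\alpha$. But \eqref{eq:F} and homogeneity give $\partial_y^{n-2}\partial_kF=x^3/6\ne0$.
\end{proof}

Suppose $b_2\ge3$. The isotropic cone of $V'$ is irreducible and spans $V'$. If its image under $\psi$ were not contained in $R_0^2$, a dense subset of it would map into the plane $\C[\kappa]+\C\delta$, which is impossible. So $\psi[V']=[V]$, and Lemma~\ref{lem:delta}(ii) proves the theorem.

If $b_2\le2$, then $p_g=0$ and $K_X^2=10-b_2\ne0$, and likewise for $X'$. By Witt's theorem it suffices to rule out $\kappa'=0$.

Suppose $b_2=2$ and $\kappa'=0$. The form $F$ vanishes identically neither on $[V]$ nor on $\C[\kappa]+\C\delta$. So the solutions of $\alpha^{n+1}=0$ form finitely many lines in $R^2$, and hence in $R'^2$. The connected group $SO(V')$ acts on $R'$ and preserves each of these lines. Its only invariant lines are $\C\delta'$ and the two isotropic lines of $[V']$. The $(n)$-component of $\delta'^{\,n+1}$ is a positive multiple of $\eta'=4o'$, so $\delta'$ is not a solution. Thus on both sides the solutions are exactly the two isotropic lines. Therefore $\psi[V']=[V]$, contradicting Lemma~\ref{lem:delta}(i).

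\subsection{The projective plane}

Let $b_2=1$ and $\kappa'=0$. The triple of $R$ is that of $\PP^2$, so we may take $X=\PP^2$, with $h$ the class of a line. Put
\[
\Phi_n(l,x)=\int_{\Xn}e^{l[h]+x\delta}\in\frac1{(2n)!}\,\mathbb Z[l,x].
\]
It suffices to show that no linear substitution makes $\Phi_n$ proportional to the corresponding form $\Phi_n'$ of $R'$, which is a polynomial in $l^2$ and $x^2$. For $n=2$, formula \eqref{eq:gen} gives
\[
8\Phi_2=(l+x)^2(l^2-2lx-x^2),\qquad 8\Phi_2'=l^4-4l^2x^2+\tfrac12x^4,
\]
and only the first has a repeated root. Let $n\ge3$, and choose a prime $p$ with $n<p<2n$. Then $p\ge5$.

\begin{lemma}\label{lem:eis}
The form $\Phi_n$ has an irreducible factor of degree $p$ over $\Q_p$.
\end{lemma}

\begin{proof}
By \eqref{eq:gen}, the coefficient of $z^j$ in $\log\sum_{m\ge0}\Phi_mz^m$ is a combination of $l^2x^{2j-2}$, $lx^{2j-1}$ and $x^{2j}$. Let $\beta_j$ be the coefficient of $lx^{2j-1}$.

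We use the Verlinde formula of \cite{EGL} and \cite[Introduction]{GM}. Let $L$ be a line bundle on $X$, and let $L_{(m)}\otimes E^r$ be the induced line bundle on $X^{[m]}$ with first Chern class $[c_1L]-r\delta$. Then
\[
\sum_mu^m\chi(L_{(m)}\otimes E^r)=B_1^{\chi(L)}B_2^{\chi(\mathcal O_X)/2}B_3^{LK_X-K_X^2/2}B_4^{K_X^2},
\]
where the series $B_i$ depend only on $r$. With $u=-v(1-v)^{r^2-1}$ one has $B_1=1-v$ and
\[
\log B_3=-\frac r2\log(1-v)-\sum_{j\ge1}\frac{v^j}{2j}\,
\mathrm{CT}_\xi\Bigl(\frac{\xi^r-\xi^{-r}}{\xi-\xi^{-1}}\Bigr)^{2j}.
\]
For $r>0$ the constant term equals $\sum_{i<j}(-1)^i\binom{2j}i\binom{(j-i)r+j-1}{2j-1}$. Its leading term in $r$ is $e_jr^{2j-1}$, where
\[
e_j=\frac1{(2j-1)!}\sum_{i=0}^{j-1}(-1)^i\binom{2j}i(j-i)^{2j-1}.
\]
Take $L=\mathcal O(rl)$, $u=z/r^2$, $v=w/r^2$, and let $r\to\infty$. By Riemann--Roch the series tends coefficientwise to $\sum_m\Phi_m(l,-1)z^m$. The terms linear in $l$ of its logarithm give
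\[
\sum_j\beta_jz^j=3\Bigl(\frac w2-\sum_j\frac{e_j}{2j}w^j\Bigr),\qquad z=-we^{-w}.
\]

Put $j_0=(p+1)/2$. The numbers $e_j$ with $j<j_0$ are $p$-integral, and so is $w=-z+\cdots$ up to order $j_0$. On the other hand,
\[
p!\,e_{j_0}\equiv j_0^p-(j_0-1)^p\equiv1\pmod p.
\]
Hence $\beta_{j_0}$ has $p$-adic valuation $-1$.

Now exponentiate, using the integrality in Proposition~\ref{prop:exp} and $n<p$. The polynomial $\Phi_n(1,x)$ has constant term $1/(2^nn!)$, which is a $p$-adic unit. Its coefficients of degree less than $p$ are $p$-integral. Its coefficient of $x^p$ is $\beta_{j_0}/(2^{n-j_0}(n-j_0)!)$ plus a $p$-integral number, and so has valuation $-1$. No coefficient has smaller valuation, since $p^2\nmid(2n)!$. The Newton polygon therefore begins with a segment of length $p$ and slope $-1/p$.
\end{proof}

Since $2p>2n$, the Galois group of $\Phi_n$ contains a $p$-cycle $c$, whose support consists of simple roots. Let $\Gamma\subset PGL_2(\overline\Q)$ be the finite group preserving the divisor of roots. It is normalized by $c$. If $\Phi_n$ were equivalent to a polynomial in $l^2$ and $x^2$, then $\Gamma$ would contain an involution fixing no simple root.

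Let $O$ be the union of the $\Gamma$-translates of the support of $c$. Then $|O|$ is even, so $p<|O|<2p$. The group $\langle\Gamma,c\rangle$ is transitive on $O$, and it is primitive because it contains a $p$-cycle with $p>|O|/2$. A minimal normal subgroup $M\subset\Gamma$ of it is therefore transitive on $O$.

As a characteristically simple finite subgroup of $PGL_2(\C)$, the group $M$ is cyclic of prime order, a four-group, or $A_5$. The first two cannot act transitively on an even number $|O|\ge6$ of points. If $M=A_5$, then $|O|\ge12$ and $p\ge7$, so $c$ centralizes $M$. Since $c$ fixes a point of $O$, it then fixes all of $O$, which is absurd. This completes the proof of Theorem~\ref{th:torelli} for $b_1=0$.

\section{The Torelli theorem II}\label{sec:irr}

In this section $b_1>0$. Put
\[
D=A^1\cdot A^1\subset V,\qquad V_0=D^\perp,\qquad W=\{(N,\theta,0):N\in D\}.
\]
By duality, $V_0\cdot A^1=0$.

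\subsection{Classes whose $n$-th power vanishes}

\begin{lemma}\label{lem:torus}
If a twisted class $\alpha$ satisfies $\alpha^n=0$, then $\kappa=0$ and $A$ is an exterior algebra on four generators of degree one.
\end{lemma}

\begin{proof}
Let $\alpha=(N,\theta,1)$. Put $r=n-1$, $\vartheta=r\theta$ and $c=\mathsf a_{r,1}/\mathsf a_r>0$, with $\mathsf a_1=1$. By \eqref{eq:res} and \eqref{eq:exp}, the $(n)$-component of $\alpha^n$ gives
\begin{equation}\label{eq:one}
n\,\mathsf a_n(N+rP)+\mathsf b_n\kappa=0.
\end{equation}
Let $M$ be the degree two part of $e^{rN+r(r-1)P}C_r/\mathsf a_r$. The $(r,1)$-component of $\alpha^n$ has degree four in $A\otimes A$. Its parts of bidegrees $(0,4)$, $(1,3)$, $(3,1)$ and $(2,2)$ give
\begin{gather*}
N^2=-2c\,o,\qquad \vartheta(1\otimes N)=-c\Delta^{13},\qquad \vartheta(M\otimes1)=-c\Delta^{31},\\
M\otimes N+\tfrac12\vartheta^2+c\Delta^{22}=0.
\end{gather*}
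The last equation shows that $M\otimes N$ is symmetric, so $M$ is a multiple of $N\ne0$. As $\Delta^{31}\ne0$, the second and third equations force $M=N$.

Multiply the last equation by $1\otimes N$. Since $\vartheta\Delta^{13}=2rP\otimes o$, we obtain $-2cN-crP+cN=0$. So $N=-rP$, and \eqref{eq:one} gives $\kappa=0$. Applying $\mu$ to the second equation gives $cb_1o=2rPN=-2N^2=4c\,o$, so $b_1=4$. Since $P^2\ne0$, the algebra map $\Lambda^*A^1\to A$ is nonzero in top degree, hence injective. Finally $\Delta^{22}\in D\otimes D$, so $V=D$ and the map is bijective.
\end{proof}

\begin{lemma}\label{lem:W}
The untwisted solutions of $\alpha^n=0$ span $W$.
\end{lemma}

\begin{proof}
For $\gamma,\gamma'\in A^1$ consider the classes $[\gamma][\gamma']$ and
\[
n[\gamma\gamma']-[\gamma][\gamma']=\sum_{i<j}(\gamma^{(i)}-\gamma^{(j)})(\gamma'^{(i)}-\gamma'^{(j)}).
\]
They span $W$. The first has square zero. The second has $n$-th power zero, because the odd classes $\gamma^{(i)}-\gamma^{(j)}$ span a space of dimension less than $n$. Conversely, if $(N,\theta,0)^n=0$, then pairing with $v^{\otimes n}$ gives $\tr{vN}=0$ for all $v\in V_0$. Hence $N\in D$.
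\end{proof}

If one of the rings has a twisted solution, then the solutions span its whole degree two part. Both rings then have one, and the triples are isomorphic by Lemma~\ref{lem:torus}. We may therefore assume that
\[
\psi(W')=W.
\]
In particular $\dim D=\dim D'$. As $D$ is spanned by isotropic vectors, it is a line exactly when the Albanese image is a curve. So $X$ and $X'$ have the same Albanese dimension.

\subsection{Albanese dimension one}

Here $A^1$ is pulled back from a smooth curve $B$. Thus $D=\C f$ for the fibre class $f$, we have $fA^1=0$ and $f^2=0$, and the product $\Lambda^2A^1\to\C f$ is symplectic. Any isometry $V'\to V$ taking $\kappa'$ to $\kappa$ and $\C f'$ to $\C f$ therefore extends to an isomorphism of triples. This settles the case $\kappa=\kappa'=0$, and we assume $\kappa\ne0$.

For $\alpha=(N,\theta,x)$ put
\[
m=n-2,\qquad \lambda=\tr{fN},\qquad \epsilon=\tr{f\kappa},\qquad \nu=x^2\lambda+x^3\epsilon/6.
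\]
Let $Z\in A\otimes A$ be obtained by pairing each of the last $m$ factors of $(e^\alpha)_{(1^n)}$ with $f$. In \eqref{eq:exp}, a block containing two of these factors contributes zero. A block containing one of them kills every $\theta^{(ij)}$ that meets it. With $\phi=\frac12x^2f+\nu o$, the degree six part of $Z$ is therefore that of
\begin{multline*}
\lambda^me^{N\otimes1+1\otimes N+\theta}(1+\Delta C_{11})
+m\lambda^{m-1}\bigl(\phi\otimes e^N+e^N\otimes\phi+x^4\Delta f\bigr)\\
+m(m-1)\lambda^{m-2}\phi\otimes\phi .
\end{multline*}

Choose $v_0\in V$ with $\tr{fv_0}=1$. Then $v_0:A^1\to A^3$ is bijective, and any $v\in V$ acts on $A^1$ as $\tr{fv}v_0$. Note that $\theta^3=0$, and define $T\in\C f$ by $\frac12\theta^2(1\otimes N)=T\otimes o$. The parts of $Z$ of bidegrees $(3,3)$ and $(2,4)$ are $Z^{33}$ and $Z^2\otimes o$, where
\begin{align}
Z^{33}&=\lambda^m(v_0\otimes1)\bigl(\lambda\,\theta(1\otimes N)+\nu\Delta^{13}\bigr),\label{eq:33}\\
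Z^2&=\lambda^m\bigl(yN+T+x^2(N+P)+\tfrac16x^3\kappa\bigr)\label{eq:24}\\
&\quad+m\lambda^{m-1}\bigl(\nu N+(\tfrac12x^2y+x^4)f\bigr)+\tbinom m2\lambda^{m-2}x^2\nu f.\notag
\end{align}
In particular,
\begin{equation}\label{eq:f24}
\tr{fZ^2}=\lambda^m\bigl(y\lambda+(n-1)\nu\bigr).
\end{equation}

\begin{lemma}\label{lem:curve}
Let $\alpha^{n+1}=0$ and $\lambda\ne0$. If $x=0$, then $\theta=0$. If $x\ne0$, then $\epsilon\ne0$ and $N\in\C\kappa+\C f$.
\end{lemma}

\begin{proof}
We have $Z^{33}=0$ and $Z^2=0$. For $x=0$, \eqref{eq:33} gives $\theta=0$.

Let $x=1$, and suppose $\epsilon=0$, so that $\nu=\lambda$. Then \eqref{eq:f24} gives $y=-(m+1)$. By \eqref{eq:33}, $\theta(1\otimes N)=-\Delta^{13}$, whence $T=-P$. Formula \eqref{eq:24} now reduces to $\lambda^m\kappa/6=0$, a contradiction. So $\epsilon\ne0$ and $\kappa\notin\C f$. Reading \eqref{eq:24} modulo $f$ gives the last claim.
\end{proof}

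We next show that the vanishing of $\epsilon$ is intrinsic. Products of $n$ elements of $W$ span $\C f^{\otimes n}$, and $\tr{f^{\otimes n}e^\alpha}=\lambda^n/n!$. So $\psi$ preserves $\lambda$ up to a scalar. A product $\omega$ of $n-1$ elements of $W$ lies in $H^{2n-2}(B^n)$. Hence $\tr{\omega e^\alpha}$ is a linear combination of \eqref{eq:f24} and the entries of \eqref{eq:33}. For $\omega=[f]^{n-1}$ it is a nonzero multiple of \eqref{eq:f24}. All these polynomials in $\alpha$ are thus divisible by $\lambda^{n-1}$ exactly when $\epsilon=0$. Consequently $\epsilon=0$ if and only if $\epsilon'=0$.

Let $\mathcal Q$ be the set of classes $[N']$ with $N'^2=0$ and $\tr{f'N'}\ne0$. Together with $W'$ it spans $R_0'^2$. If $\epsilon=0$, Lemma~\ref{lem:curve} gives $\psi(R_0'^2)=R_0^2$, so $\kappa'\ne0$ by Lemma~\ref{lem:delta}. If $\epsilon\ne0$, then $\epsilon'\ne0$, and again $\kappa'\ne0$.

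Suppose $b_2\le3$. As $h^{1,1}\ge2$, both surfaces have $p_g=0$ and $K^2=10-4b_1-b_2$. If $\epsilon\ne0$, rescale $f'$ so that $\epsilon'=\epsilon$. If $\epsilon=0$, note that $\kappa\in\C f$ exactly when $\kappa^2=0$, because $\dim f^\perp/\C f\le1$. In either case Witt's theorem provides the required isometry.

Suppose $b_2\ge4$. Then $\mathcal Q$ is irreducible and spans $[V']$, which has dimension at least three modulo $W'$. By Lemma~\ref{lem:curve}, the twisted elements of $\psi(\mathcal Q)$ lie in $W+\C[\kappa]+\C\delta$. They cannot be dense in $\psi(\mathcal Q)$, so there are none. The same lemma then gives $\psi[V']=[V]$. The isometry of Lemma~\ref{lem:delta}(ii) takes $\C f'$ to $\C f$, since $[V]\cap W=\C[f]$. This finishes the case of Albanese dimension one.

\subsection{Albanese dimension two}

Let $L\in D$ be the pull-back of an ample class on the Albanese variety. It is represented by a semipositive form that is positive on a dense open set. Hence $\int L^2>0$, and $L:A^1\to A^3$ is bijective. So $L$ has the hard Lefschetz property. Since $D$ is a Hodge substructure containing $L$, the Hodge index theorem gives $V=D\oplus V_0$. Thus $R_0^2=W\oplus[V_0]$.

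\begin{lemma}\label{lem:swap}
Either $\psi(R_0'^2)=R_0^2$, or $\kappa=\kappa'=0$ and the triples are isomorphic.
\end{lemma}

\begin{proof}
We may assume $V_0\ne0$. Let $W^\perp$ be the space of $\beta\in R^2$ with $\beta w^{2n-1}=0$ for all $w\in W$. It contains $\delta$. It also contains $[V_0]$, because $V_0$ annihilates $A^1$ and $D$. If $\beta\in W\cap W^\perp$, then $\beta[L]^{2n-2}$ annihilates $W$ and $[V_0]$, so $\beta=0$. Thus $W^\perp=[V_0]\oplus\C\delta$.

For $\beta=[v]+x\delta\in W^\perp$ and $w\in W$, formula \eqref{eq:exp} gives
\[
\tr{\beta^2e^w}=\frac{\tr{v^2}}{(n-1)!}\,G_1(w)+\frac{x^2}{2(n-2)!}\,G_2(w).
\]
Here $G_1$ and $G_2$ are the traces of $e^w$ restricted to $X^{n-1}\times\{\mathrm{pt}\}$ and to the diagonal of type $(2,1^{n-2})$. Take $w=(L,s\theta,0)$ with $\mu(\theta)=2L$, and put $y_0=\tr{L^2}/2$. By \eqref{eq:res},
\[
G_1=y_0^{n-1}+O(s^2),\qquad G_2=4(1+2s)y_0^{n-1}+O(s^2).
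\]
So $G_1$ and $G_2$ are independent. As $w$ varies, the quadratic forms above span the pencil generated by $\tr{v^2}$ and $x^2$, and $\psi$ respects this pencil.

If $\dim V_0\ge2$, then $x^2$ is the only member of rank one, and $\psi[V_0']=[V_0]$. If $V_0=\C v$, there is one more possibility: $\psi\delta'\in\C[v]$ and $\psi[v']\in\C\delta$, where $V_0'=\C v'$.

Suppose this occurs. For $w'\in W'$ we have $[v']^3w'^{\,2n-3}=0$, since a tensor factor containing $v'$ must contain $v'^2$ to contribute. Also $[v']^3\delta'w'^{\,2n-4}=0$, as this class has top degree and lies in the sector of $\delta'$. Hence $\delta^3w^{2n-3}=\delta^3[v]w^{2n-4}=0$ for $w\in W$. By \eqref{eq:F}, $\kappa$ is orthogonal to $D$ and to $v$. So $\kappa=0$, and likewise $\kappa'=0$.

Now consider the $4$-form $\tr{\beta^{2n-2}[\gamma_1]\cdots[\gamma_4]}$ on classes of degree one. For $\beta=[v]$ it is a nonzero multiple of $\tr{\gamma_1\cdots\gamma_4}$. For $\beta=\delta'$ it is a multiple of the corresponding form of $X'$, because each $C_{(1^j)}$ now has terms in $A'^0$ and $A'^4$ only. The cup product $4$-forms of $X$ and $X'$ are therefore equivalent. They determine the quadratic spaces $D$ and $D'$ as the quotients of $\Lambda^2A^1$ and $\Lambda^2A'^1$ by their radicals. Since $b_2=b_2'$, the triples are isomorphic.
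\end{proof}

Assume from now on that $\psi(R_0'^2)=R_0^2$. By Lemma~\ref{lem:delta}, $\psi\delta'=s\delta$, and $\kappa=0$ if and only if $\kappa'=0$. As $X$ is not ruled, $\chi\ge0$.

Suppose $\chi=0$. Then $X$ is abelian, or it is a minimal properly elliptic surface over a curve $B$. In the second case $K_X$ is numerically a positive multiple of the fibre class $f$, and $b_1\le b_1(B)+2$. The Albanese map does not contract the fibres, so $\gamma\gamma'f\ne0$ for some $\gamma,\gamma'\in A^1$. The map $H^*(B)\otimes\Lambda[\gamma,\gamma']\to A$ is then injective, and it is bijective by counting dimensions. The two factors can be rescaled independently. Hence the triple depends only on $b_1$ and on whether $\kappa=0$. This includes the abelian case, and proves the theorem for $\chi=0$.

\subsection{The sector of long cycles}

It remains to treat Albanese dimension two with $\chi>0$. Let $\mathcal A\subset\mathrm{End}(R)$ be the algebra generated by multiplication by $R^1\oplus R_0^2$, and by the dual Lefschetz operators of all classes in $R_0^2$ with the hard Lefschetz property. It preserves every sector. Let $J=\mathcal A\cdot R^{<2n-2}$. By construction, $\psi(J')=J$.

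\begin{proposition}\label{prop:J}
The space $J$ is the sum of all sectors other than that of $(n)$.
\end{proposition}

\begin{proof}
A sector with $\ell$ parts begins in degree $2n-2\ell$, with the vector $q_\rr(1\otimes\dots\otimes1)$. It suffices to show that this vector generates the sector over $\mathcal A$.

For $Y\in\mathrm{End}(A)$ and a function $g$ on $\{1,\dots,n\}$, let $Y_g$ be the derivation $q_r(a)\mapsto g(r)q_r(Ya)$ acting on $R$. Then $[Y_g,Y'_{g'}]=[Y,Y']_{gg'}$. We regard elements of $A$ as multiplication operators, and let $\Lambda$ be the dual Lefschetz operator of $h$ on $A$. The algebra $\mathcal A$ contains $\Lambda_{1/r}$, and $a_r$ for $a\in A^1\oplus A^2$.

For $v\in h^\perp\subset V$, define $\rho\in\C$ and $I_v\in\mathrm{End}(A^1)$ by $v^2=\rho h^2$ and $v\gamma=h\,I_v\gamma$. We have $\Lambda h=2$, $\Lambda h^2=2h$, $\Lambda v=0$ and $\Lambda(h\gamma)=\gamma$. It follows that $Y=[[\Lambda,v],v]-2\rho h$ kills the even part of $A$, and sends $\gamma\in A^1$ to $-2h(I_v^2+\rho)\gamma$. As $I_v$ is self-adjoint for the form $\tr{h\gamma\gamma'}$, we obtain
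\begin{equation}\label{eq:comm}
[[[[\Lambda,v],v],\gamma],\gamma']=4h\,\gamma\,(I_v^2+\rho)\gamma'\in A^4.
\end{equation}
If this always vanished, $A^1$ would be a module over the Clifford algebra of $h^\perp$. Since $\chi>0$, we have $\dim h^\perp\ge2b_1-2$, and so $b_1\ge2^{b_1-1}$. This is false, as $b_1\ge4$. Hence \eqref{eq:comm} shows that $o_{r^3}\in\mathcal A$.

Let $o^*$ be the operator of degree $-4$ with $o^*(o)=1$, and put $H=[o,o^*]$. Thus $H$ is $-1$ on $A^0$, $1$ on $A^4$, and zero elsewhere. By $\mathfrak{sl}_2$ theory, $(\mathrm{ad}\,\Lambda)^4o$ is a nonzero multiple of $o^*$. So $\mathcal A$ contains $o^*_{1/r}$, then $H_{r^2}$, and then $o_{r^{3+2j}}$ for all $j\ge0$. By interpolation it contains $o_g$ for every $g$, and therefore $H_g$ for every $g$.

We have $[H,a](1)=a$ for $a\in A^1\oplus A^2$, and $[h,[H,\gamma]](1)=h\gamma$ for $\gamma\in A^1$. So for each homogeneous $a$ of positive degree there is a homogeneous operator $Y$ with $Y(1)=a$ and $Y_g\in\mathcal A$ for all $g$. Let $g$ be the characteristic function of $r$, and let $u$ be a monomial with $j$ labels of positive degree. Then $Y_g(q_r(1)u)$ is a nonzero multiple of $q_r(a)u$, plus monomials with $j$ labels of positive degree. Induction on $j$ completes the proof.
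\end{proof}

The $(n)$-component identifies $R/J$ with $A$. The operators given by $R^1$ and $R_0^2$ generate the algebra of all multiplications on $A$, since $A$ is generated in degrees at most two. So $\psi$ induces a map $u\varphi:A'\to A$, where $u$ is a scalar and $\varphi$ is a graded algebra isomorphism.

The class $e^{x\delta}$ maps to $C_n(x)$ in $R/J$. Therefore $u\,\varphi(C_n'(x))=C_n(sx)$. As the coefficients in Proposition~\ref{prop:exp} are nonzero, we get in turn
\[
u=s^{n-1},\qquad \varphi\kappa'=s\kappa,\qquad \varphi\eta'=s^2\eta.
\]
Since $\chi\ne0$, the last equation says that $\varphi o'=s^2o$. Multiplying $\varphi$ by $s^{-i/2}$ in degree $i$ yields an isomorphism of triples. This completes the proof of Theorem~\ref{th:torelli}.\qed

\begin{corollary}
For any one $n\ge2$, the algebra $H^*(\Xn;\C)$ determines $K_X^2$ and all Hodge numbers of $X$.
\end{corollary}

\begin{proof}
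The triple gives $b_1$, $b_2$ and $K_X^2$, and Noether's formula gives $p_g$.
\end{proof}

\begin{remark}
The proof also shows that if $K_X$ is not numerically trivial and $b_2\ge4$, then every graded automorphism of $H^*(\Xn;\C)$ preserves the line spanned by the exceptional divisor. Compare \cite{BOR}, which treats automorphisms of the variety $\Xn$ when $X$ is weak Fano or of general type.
\end{remark}

\section{The deformed product and the coefficient field}\label{sec:field}

We return to an arbitrary field $\kk$ of characteristic zero and $t\in\kk^\times$.

\begin{theorem}\label{th:field}
Let $X$ be a surface and $n\ge2$. The $\kk$-algebras $H^*(\Xn;\kk)$ and $(\Horb(X^n/S_n;\kk),\circ_t)$ are isomorphic if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $X$ is abelian or bielliptic;
\item[(ii)] $X$ is an Enriques surface and $-t$ is a sum of $8$ squares in $\kk$;
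\item[(iii)] $X$ is a K3 surface and $-t$ is a sum of $16$ squares in $\kk$.
\end{enumerate}
\end{theorem}

\begin{proof}
An isomorphism over $\kk$ gives one over $\overline\kk$, where we may replace $t$ by $-1$. Both algebras are then defined over $\Q$, so by the Nullstellensatz they are isomorphic over $\C$. By Theorem~\ref{th:torelli}, $K_X$ is numerically trivial. We may thus assume that $X$ is of one of the four types listed.

By Theorem~\ref{th:known}(iv), the rings are isomorphic if $A$ has a graded automorphism acting by $-t$ on $A^4$. In case (i), $A$ is $\Lambda[\gamma_1,\dots,\gamma_4]$ or $\Lambda[\gamma_1,\gamma_2]\otimes\kk[v]/(v^2)$, and it suffices to rescale $\gamma_1$.

Let $X$ be Enriques or K3, with intersection form $Q$. Such an automorphism exists exactly when $-tQ\cong Q$ over $\kk$. Over $\Q$, the form $Q$ is the sum of a hyperbolic form and $e$ copies of $\langle-1\rangle$, with $e=8$ or $16$ respectively. By Witt cancellation and Pfister's theorem \cite[Chapter~X, \S1]{Lam}, $-tQ\cong Q$ if and only if $-t$ is a sum of $e$ squares. It remains to show that an isomorphism of the rings forces $-tQ\cong Q$.

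By \eqref{eq:F}, over $\overline\kk$ we have $n!F=\prod_{i=1}^n(y+c_ix^2)$, where the factors are irreducible and the $c_i$ have mean $n-1$. We claim that $F$ determines $y+(n-1)x^2$ up to a scalar. This is clear if all the $c_i$ are equal. Otherwise the factors span a pencil whose only member of rank one is $x^2$. We then scale the factors to agree modulo this member, and add them.

By Lemma~\ref{lem:graded}, an isomorphism therefore gives $c\in\kk^\times$ with
\[
c\,\bigl(Q\perp\langle-2(n-1)\rangle\bigr)\cong Q\perp\langle2t(n-1)\rangle .
\]
These forms have odd rank, $11$ or $23$. Comparing discriminants shows that $c=-t$ modulo squares, and Witt cancellation gives $-tQ\cong Q$.
\end{proof}

\begin{corollary}
For the original Chen--Ruan product, the two rings are isomorphic over $\Q$ or $\mathbb R$ exactly when $X$ is abelian or bielliptic. Over any $\Q_\ell$, they are isomorphic exactly when $K_X$ is numerically trivial.
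\end{corollary}

\begin{proof}
Take $t=1$. The number $-1$ is not a sum of squares in $\mathbb R$, and it is a sum of four squares in $\Q_\ell$.
\end{proof}

\section{Open questions}\label{sec:open}

\textbf{Question 1.} The universality theorem of \cite{QW} holds for closed complex manifolds of every even dimension, while our converse covers projective surfaces only. Does $\Horb(X^n/S_n;\C)$ determine $H^*(X;\C)$ in higher dimension?

\textbf{Question 2.} Let $K_X$ be numerically nontrivial, and deform the cup product on $\Xn$ by the curves contracted in $X^n/S_n$, with parameter $q$. The value $q=-1$ gives the orbifold ring \cite{Ne2}, and $q=0$ does not by Theorem~\ref{th:torelli}. Is $-1$ the only value that does?

\textbf{Question 3.} What replaces Theorem~\ref{th:field} in characteristic $p>n$? Lemma~\ref{lem:eis} suggests that the primes between $n$ and $2n$ need separate attention.

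\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Bea]{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BOR]{BOR} P. Belmans, G. Oberdieck and J. V. Rennemo, \emph{Automorphisms of Hilbert schemes of points on surfaces}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6139--6156.

\bibitem[Bog]{Bog} F. Bogomolov, \emph{On the cohomology ring of a simple hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal. \textbf{6} (1996), 612--618.

\bibitem[CR]{CR} W. Chen and Y. Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. \textbf{248} (2004), 1--31.

\bibitem[Che]{Che} W. K. Cheong, \emph{Strengthening the cohomological crepant resolution conjecture for Hilbert--Chow morphisms}, arXiv:1112.6123.

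\bibitem[Col]{Col} R. Coleman, \emph{On the Galois groups of the exponential Taylor polynomials}, Enseign. Math. \textbf{33} (1987), 183--189.

\bibitem[EGL]{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. \textbf{10} (2001), 81--100.

\bibitem[FG]{FG} B. Fantechi and L. G\"ottsche, \emph{Orbifold cohomology for global quotients}, Duke Math. J. \textbf{117} (2003), 197--227.

\bibitem[GM]{GM} L. G\"ottsche and A. Mellit, \emph{Refined Verlinde and Segre formula for Hilbert schemes}, arXiv:2210.01059.

\bibitem[GJ]{GJ} I. Goulden and D. Jackson, \emph{Transitive factorisations into transpositions and holomorphic mappings on the sphere}, Proc. Amer. Math. Soc. \textbf{125} (1997), 51--60.

\bibitem[Gro]{Gro} I. Grojnowski, \emph{Instantons and affine algebras I: the Hilbert scheme and vertex operators}, Math. Res. Lett. \textbf{3} (1996), 275--291.

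\bibitem[Lam]{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

\bibitem[Lehn]{Lehn} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. \textbf{136} (1999), 157--207.

\bibitem[LS]{LS} M. Lehn and C. Sorger, \emph{The cup product of Hilbert schemes for K3 surfaces}, Invent. Math. \textbf{152} (2003), 305--329.

\bibitem[LQ]{LQ} W.-P. Li and Z. Qin, \emph{The cohomological crepant resolution conjecture for the Hilbert--Chow morphisms}, arXiv:1201.3094.

\bibitem[LQW1]{LQW1} W.-P. Li, Z. Qin and W. Wang, \emph{Vertex algebras and the cohomology ring structure of Hilbert schemes of points on surfaces}, arXiv:math/0009132.

\bibitem[LQW2]{LQW2} W.-P. Li, Z. Qin and W. Wang, \emph{Stability of the cohomology rings of Hilbert schemes of points on surfaces}, arXiv:math/0107139.

\bibitem[LiS]{LiS} W.-P. Li and Z. Shi, \emph{The canonical class and Chern character operators on Hilbert schemes of points}, arXiv:2610.14491.

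\bibitem[LL]{LL} E. Looijenga and V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. \textbf{129} (1997), 361--412.

\bibitem[Na]{Na} H. Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. \textbf{145} (1997), 379--388.

\bibitem[Ne1]{Ne1} D. Nesterov, \emph{Gromov--Witten/Hurwitz wall-crossing}, arXiv:2208.00889.

\bibitem[Ne2]{Ne2} D. Nesterov, \emph{On the Hilbert--Chow crepant resolution conjecture}, arXiv:2601.03036.

\bibitem[QW]{QW} Z. Qin and W. Wang, \emph{Hilbert schemes and symmetric products: a dictionary}, arXiv:math/0112070.

\bibitem[Uri]{Uri} B. Uribe, \emph{Orbifold cohomology of the symmetric product}, arXiv:math/0109125.

\end{thebibliography}
\end{document}
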